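\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\TV}{\mathrm{TV}}
\allowdisplaybreaks

\begin{document}
\title{An Exact Rate-Distortion Region for Distributed Source Coding of a Modulo Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossy distributed compression is considered for a decoder which reconstructs the sum of the sources over a finite field. K\"orner and Marton solved the lossless symmetric case. At positive distortion, nested linear codes are known to outperform Berger-Tung coding, but a matching converse has been missing. It is proved here that these codes achieve the entire rate-distortion region at all distortions below a positive threshold. The result holds for additively symmetric sources with any number of encoders, any finite field, any full-support distribution of the sum, and any difference distortion measure which vanishes only at zero. For two binary sources under Hamming distortion, the same region is exact at any given distortion below $1/2$ once the correlation is weak enough. The converse is derived in two steps. First, a multi-letter outer bound is obtained by extracting a quantization error sequence from each encoder of an arbitrary code. Next, it is shown that any departure of these sequences from independent noise costs more in distortion than it can save in rate. In the binary example, the optimal region lies strictly between the Berger-Tung inner bound and the Wagner-Anantharam outer bound.
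\end{abstract}

\section{Introduction}
In distributed source coding (DSC), separate encoders describe correlated sources to one decoder, which must meet a fidelity criterion. The main question is to determine the optimal trade-off between the rates and the distortion. Slepian and Wolf \cite{SW} answered it for lossless reconstruction of the sources. For lossy reconstruction, the standard strategy is the Berger-Tung (BT) scheme \cite{Berger,Tung}, in which the encoders quantize and bin independently. It is optimal in the Wyner-Ziv problem \cite{WZ}, the quadratic Gaussian two-encoder problem \cite{WTV}, and the two-encoder problem under logarithmic loss \cite{CW}. Recently, Chen, Sun and Xu \cite{CSX} proved that it is also optimal when two sources of full support are both reconstructed with sufficiently small distortion.

Two mechanisms are known to improve upon the BT scheme. The first is correlated quantization. Wagner, Kelly and Altu\u{g} \cite{WKA} obtained a gain by applying one quantizer to a common component at both encoders. Shirani and Pradhan \cite{SP} showed that the gain survives when the components are only highly correlated. Their finite length matrix coding (FLMC) scheme uses identical quantizers of constant blocklength in its first layer. Thus a converse in DSC has to account for quantizers of every length, whose errors may be dependent across the encoders.

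The second mechanism is algebraic. K\"orner and Marton \cite{KM} observed that if two encoders apply the same linear map, the decoder can recover the modulo-two sum of the sources without recovering either source. For symmetric sources this meets the cut-set bound. Krithivasan and Pradhan \cite{KP} extended the scheme to lossy reconstruction using nested linear codes (NLC), and showed that it can outperform the BT scheme. Later converse work includes bounds for the lossless problem with asymmetric sources \cite{NW} (see also \cite{TW}), and a constant-gap result for Gaussian sources \cite{Wagner}. To our knowledge, the rate region of the lossy K\"orner-Marton problem with dependent sources has not been determined at any nontrivial positive Hamming distortion.

There are two obstacles. First, opposite quantization errors cancel in the sum, so the mechanism of \cite{SP} could conceivably improve upon the NLC scheme. Second, the NLC decoder never learns the individual quantized sequences. The usual identification of auxiliary variables cannot distinguish these sequences from versions masked by a common key. We show that, for this reason, the Wagner-Anantharam (WA) outer bound \cite{WA} is loose at every sufficiently small positive distortion.

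In this paper, we prove that the NLC region is exactly the rate-distortion (RD) region for all distortions below a positive threshold. This is our main result, Theorem \ref{thm:main}. For binary sources, Theorem \ref{thm:weak} gives the same conclusion at any distortion below $1/2$ if the correlation is sufficiently weak. In both regimes, the minimum sum-rate for a doubly symmetric binary source with crossover probability $p$ is
\[
2h_b(p*\Delta)-2h_b\Big(\frac{1-\sqrt{1-2\Delta}}{2}\Big).
\]

As in \cite{WA}, the proof starts from a hidden variable which makes the sources conditionally independent. As in \cite{CSX}, it exploits the curvature of entropy near a point mass. The new part of the argument shows that the error of a good decoder is close to a sum of terms, each depending on one source only. By running the decoder on simulated copies of the other sources, we then gain access to a noisy version of each encoder's own quantization error. This supplies the mutual information which the WA bound misses. All losses are linear in the distortion that the code wastes, and this makes the result exact.

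Section \ref{sec:pre} contains the notation, the problem formulation and prior results. Section \ref{sec:main} states the main theorem. Section \ref{sec:ml} develops the multi-letter bound, and Section \ref{sec:proof} derives the main theorem from it. Section \ref{sec:bin} treats the binary example, and Section \ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Logarithms are natural, $h_b$ is the binary entropy function, and $[1,n]=\{1,\dots,n\}$. The $i$th element of a sequence $x$ is $x(i)$. For a tuple $M=(M_1,\dots,M_K)$, we write $M_{-j}=(M_k)_{k\ne j}$. Divergence is denoted by $D(\cdot\|\cdot)$, and $\TV(a,b)=\frac12\|a-b\|_1$. For distributions on $\F$, the convolution is $a*b$, the point mass at zero is $\delta_0$, and $|a|\triangleq1-a(0)$. For numbers in $[0,1]$, $a*b=a(1-b)+b(1-a)$.

We repeatedly use Gibbs' inequality $H(S|Y)\le-\E\ln Q(S|Y)$, valid for every conditional distribution $Q$. A distribution $\mu$ is called \emph{$\Lambda$-flat} if $\max\mu\le e^{\Lambda}\min\mu$. Convolution with any distribution preserves this property. For a $\Lambda$-flat $\mu$ and any $\mu'$, Gibbs' inequality gives
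\begin{equation}\label{eq:flat}
H(\mu')\le H(\mu)+\Lambda\,\TV(\mu,\mu').
\end{equation}

\subsection{Problem Formulation}
\begin{Definition}[\textbf{Additive Source}]
An additive source is a tuple $(\F,K,P_Z,d)$, where $K\ge2$, $P_Z$ is a distribution on $\F$ with full support, and $d:\F\to[0,\infty)$ vanishes exactly at zero. The sources are memoryless with
\[
P_{X_1,\dots,X_K}(x_1,\dots,x_K)=q^{-(K-1)}P_Z(x_1+\dots+x_K).
\]
Reconstructing $Z=\sum_jX_j$ by $\widehat Z$ incurs the distortion $d(\widehat Z-Z)$. The smallest and largest nonzero values of $d$ are $d_{\min}$ and $d_{\max}$.
\end{Definition}

\begin{Definition}[\textbf{Code and RD Region}]
A code of blocklength $n$ consists of encoders $M_j=f_j(X_j^n)\in[1,\Theta_j]$, $j\in[1,K]$, and a decoder which maps $M$ to $\widehat Z^n$. Its distortion is $\frac1n\sum_i\E\,d(\widehat Z(i)-Z(i))$. A tuple $(R_1,\dots,R_K,\Delta)$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has $\frac1n\ln\Theta_j\le R_j+\epsilon$ for all $j$ and distortion at most $\Delta+\epsilon$. The set of achievable tuples is denoted by $\mathcal{RD}^*$.
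\end{Definition}

\begin{Remark}
For $q=K=2$ and Hamming distortion, this is the lossy K\"orner-Marton problem. As noted in \cite{KP}, it is also an instance of classical DSC with separate distortion measures, in which $Z$ is an additional source whose encoder has rate zero.
\end{Remark}

\subsection{Prior Works}
For a tuple $\alpha=(\alpha_1,\dots,\alpha_K)$ of distributions on $\F$, let $\alpha_\Sigma=\alpha_1*\dots*\alpha_K$, and define
\[
r_j(\alpha)\triangleq H(P_Z*\alpha_\Sigma)-H(\alpha_j),\qquad d(\alpha)\triangleq\sum_e\alpha_\Sigma(e)d(e).
\]
The distribution $\alpha_j$ is that of the quantization error of Encoder $j$.

\begin{Theorem}[\textbf{NLC Achievable Region, cf.\ \cite{KP}}]\label{thm:ach}
Let $\mathcal{RD}_{NLC}$ be the set of tuples for which there exists $\alpha$ with $\Delta\ge d(\alpha)$ and $R_j\ge r_j(\alpha)$ for all $j$. Then $\mathcal{RD}_{NLC}\subseteq\mathcal{RD}^*$.
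\end{Theorem}
The scheme is that of \cite{KP}. A short proof covering all $q$ and $K$ is included in Appendix \ref{app:ach}. The next result is used only for comparison.

\begin{Theorem}[\textbf{WA Outer Bound \cite{WA}}]\label{thm:WA}
Let $K=2$ and $(R_1,R_2,\Delta)\in\mathcal{RD}^*$. For every $S$ with $X_1-S-X_2$, there exist a pair $(L,Q)$ independent of $(S,X_1,X_2)$, variables $U_j$ generated separately from $(X_j,L,Q)$, and a function $\widehat Z$ of $(U_1,U_2,Q)$ with distortion at most $\Delta$, such that
\begin{align*}
R_j&\ge I(S;U_j|U_{-j},Q)+I(X_j;U_j|S,L,Q),\qquad j\in\{1,2\},\\
R_1+R_2&\ge I(S;U_1,U_2|Q)+I(X_1;U_1|S,L,Q)+I(X_2;U_2|S,L,Q).
\end{align*}
\end{Theorem}

\section{The Optimal Rate-Distortion Region}\label{sec:main}
The following is the main result of the paper.

\begin{Theorem}[\textbf{Optimality of Nested Linear Codes}]\label{thm:main}
For every additive source there exists $\Delta_0>0$ with the following property. For every blocklength $n$ and every code with distortion $\Delta\le\Delta_0$, there exists $\alpha$ such that
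\begin{equation}\label{eq:goal}
d(\alpha)\le\Delta,\qquad \frac1nH(M_j|M_{-j})\ge r_j(\alpha),\quad j\in[1,K].
\end{equation}
Consequently, a tuple with $\Delta<\Delta_0$ belongs to $\mathcal{RD}^*$ if and only if it belongs to $\mathcal{RD}_{NLC}$.
\end{Theorem}

The last assertion follows from \eqref{eq:goal} and Theorem \ref{thm:ach}, because $\ln\Theta_j\ge H(M_j|M_{-j})$ and $\mathcal{RD}_{NLC}$ is closed.

\begin{Remark}
One threshold serves the whole boundary of the region, and no time-sharing is needed. For $K=2$, the boundary joins the two Wyner-Ziv points, at which $\alpha_1$ or $\alpha_2$ equals $\delta_0$. At $\Delta=0$ the region is that of K\"orner and Marton.
\end{Remark}

\begin{Remark}
The threshold does not depend on $n$. Hence, below it, no layer of finite-length correlated quantizers as in \cite{SP} can improve the NLC scheme, whatever the length of that layer.
\end{Remark}

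\begin{Remark}
Some restriction on $\Delta$ is necessary. For binary sources with $P_Z(1)=p<\frac12$, zero rates achieve Hamming distortion $p$, and this point is outside $\mathcal{RD}_{NLC}$. The threshold given by our proof is small, and we do not try to optimize it.
\end{Remark}

The proof has two parts. We first derive a bound with error terms that depend on the code. We then show that these terms are outweighed by the distortion which the code wastes.

\section{A Multi-letter Outer Bound}\label{sec:ml}
\subsection{The Quantization Errors of an Arbitrary Code}
Write $P_Z=\nu_1*\dots*\nu_K$, where each $\nu_j$ has full support. This is always possible. Let $u$ be uniform and $s>0$ be small, and take $\nu_j=(1-s)\delta_0+su$ for $j\ge2$ and $\nu_1=(P_Z-s'u)/(1-s')$, where $s'=1-(1-s)^{K-1}$. Let $p_0=\min_{j,e}\nu_j(e)$, and choose $\Lambda$ so that every $\nu_j$ is $\Lambda$-flat.

Let $W=(W_1,\dots,W_K)$ be uniform on $\{w\in\F^K:\sum_jw_j=0\}$, and let $N_j\sim\nu_j$, all independent. The source can be realized as
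\[
X_j=W_j+N_j,\qquad Z=N_1+\dots+N_K.
\]
The $X_j$ are independent given $W$. Each $X_j$ is uniform and independent of $N=(N_1,\dots,N_K)$. Any $K-1$ of the $W_j$ are independent. In the proofs of the converse results, these symbols denote i.i.d.\ sequences of length $n$.

Fix a code with distortion $\Delta$, and a parameter $c\in(0,1]$. For each $i$ and $j$, condition on $M_j$ and $(W(l))_{l\ne i}$. Let $V_j(i)$ be a most likely value of $X_j(i)$, and let $A_j(i)$ be the conditional distribution of $V_j(i)-X_j(i)$. Call $i$ \emph{reliable} for Encoder $j$ if $|A_j(i)|\le c$. Define
\[
\big(E_j(i),B_j(i)\big)\triangleq
\begin{cases}
\big(V_j(i)-X_j(i),\,A_j(i)\big)&\text{if $i$ is reliable for Encoder $j$},\\
(0,\delta_0)&\text{otherwise}.
\end{cases}
\]
The sequence $E_j$ is a function of $(X_j,W)$, and serves as the quantization error of Encoder $j$. The rest of the decoder's error is
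\[
F\triangleq\widehat Z-Z-\sum_jE_j.
\]
Let $T$ be uniform on $[1,n]$ and independent of all else, and put $\Omega=(T,(W(l))_{l\ne T})$. The distribution of $E_j(T)$ is $b_j\triangleq\E B_j(T)$. Define
\begin{gather*}
m_j=|b_j|,\qquad v_j=\E\|B_j(T)-b_j\|_1^2,\qquad \beta=P(F(T)\ne0),\\
\epsilon_j=P(T\text{ is not reliable for Encoder }j),\qquad h_j=\tfrac1nH(E_j|M_j,W).
\end{gather*}

Let $\psi_j(a)=H(a)+H(\nu_j)-H(a*\nu_j)$. This is the conditional entropy of a variable with distribution $a$, given its sum with independent noise of distribution $\nu_j$. Since $\nu_j$ has a uniform component of weight at least $p_0$, convexity of divergence gives $D(a*\nu_j\|b*\nu_j)\le(1-p_0)D(a\|b)$. So, for any random distribution $B$ with mean $b$,
\begin{equation}\label{eq:jensen}
\psi_j(b)-\E\psi_j(B)=\E\big[D(B\|b)-D(B*\nu_j\|b*\nu_j)\big]\ge p_0\,\E D(B\|b).
\end{equation}
In particular, $\psi_j$ is concave. At a reliable index, $V_j(i)-W_j(i)=E_j(i)+N_j(i)$. Also, $N_j(i)$ is independent of $(X_j,(W(l))_{l\ne i})$. Subadditivity of entropy therefore gives
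\begin{equation}\label{eq:h}
h_j\le\E\psi_j(B_j(T))\le\psi_j(b_j).
\end{equation}
Since $\psi_j(\delta_0)=0$, we can choose $s_j\in[0,1]$ such that
\[
\alpha_j\triangleq(1-s_j)b_j+s_j\delta_0\qquad\text{satisfies}\qquad\psi_j(\alpha_j)=h_j.
\]
Finally, define
\[
g_j\triangleq s_jm_j=\TV(\alpha_j,b_j),\qquad\sigma_j\triangleq\psi_j(b_j)-h_j,\qquad\gamma\triangleq\Delta-d(\alpha).
\]
The number $\gamma$ measures the distortion wasted by the code. By concavity,
\begin{equation}\label{eq:sigma}
0\le\sigma_j\le s_j\psi_j(b_j)\le s_jH(b_j)\le g_j\big(1+\ln(q/m_j)\big).
\end{equation}
If $m_j=0$, then $v_j=g_j=\sigma_j=0$. In this case we take $\theta_j=0$ below, and the estimates involving $\ln(1/m_j)$ are not needed.

\subsection{The Bound}
\begin{Theorem}[\textbf{Multi-letter Bound}]\label{thm:ml}
Suppose that $\tau\ge0$ and $\theta_1,\dots,\theta_K\in[0,\frac12]$ satisfy the following conditions:
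\begin{enumerate}
\item For each $j$ there is a map $e_j:\F^n\to\F^n$ with $P\big(E_j(T)\ne e_j(X_j)(T)\big)\le\tau$.
\item $\beta\le\tau$.
\item The distribution of $(N_j(T),E_j(T))_{j\in[1,K]}$ is within total variation $\tau$ of $\prod_j(\nu_j\times b_j)$.
\item $D(a*\nu_j\|b_j*\nu_j)\le\theta_jD(a\|b_j)$ whenever $D(a\|b_j)<\infty$.
\end{enumerate}
Then, for a constant $C_K$ depending only on $K$, and for every $j$,
\begin{equation}\label{eq:ml}
\frac1nH(M_j|M_{-j})\ge r_j(\alpha)-\epsilon_j\ln q-2\sum_k\theta_k\sigma_k-C_K\Lambda\Big(\tau+\sum_kg_k\Big).
\end{equation}
\end{Theorem}

\begin{proof}
The proof is given in four steps. Let $\tau'=(K+2)\tau$.

\noindent\textbf{Step 1.} Simulating the other encoders:

Fix $k$. Using independent randomness $\Xi_k$, draw $(W'_l)_{l\ne k}$ from the conditional distribution of $W_{-k}$ given $W_k$, and draw fresh noise sequences $(N'_l)_{l\ne k}$. Put $X'_l=W'_l+N'_l$ for $l\ne k$, and $X'_k=X_k$. Then $X'$ has the distribution of $X$. Let $\widehat Z'$ be the output of the code on the input $X'$, and define
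\[
E'_k=\widehat Z'-\sum_lX'_l-\sum_{l\ne k}e_l(X'_l),\qquad S_k=N_k+E'_k.
\]
Since $X_k-N_k=W_k$, we have
\[
S_k=\widehat Z'-W_k-\sum_{l\ne k}\big(X'_l+e_l(X'_l)\big).
\]
Hence $S_k$ is a function of $(M_k,W_k,\Xi_k)$. By conditions 1) and 2), the sequences $\widehat Z-Z$ and $\sum_le_l(X_l)$ differ at $T$ with probability at most $(K+1)\tau$. This event depends only on $(X,T)$, so the same bound holds for $X'$. Thus
\begin{equation}\label{eq:close}
P\big(E'_k(T)\ne e_k(X_k)(T)\big)\le(K+1)\tau,\qquad P\big(E'_k(T)\ne E_k(T)\big)\le\tau'.
\end{equation}

\noindent\textbf{Step 2.} Replacing $N_k$ by independent noise:

This step uses the continuity argument of Polyanskiy and Wu \cite{PW}. Given $X'$, both $M_k$ and $E'_k$ are fixed, and the elements of $N_k$ are independent. The conditional probability that $N_k(i)=a$ is proportional to $\nu_k(a)\nu_{-k}(\sum_lX'_l(i)-a)$, where $\nu_{-k}$ is the convolution of the other noise distributions. This distribution is $2\Lambda$-flat. Averaging over $X'$ given $M_k$ shows that
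\[
\ell(s,m)\triangleq-\ln P(S_k=s|M_k=m)
\]
changes by at most $2\Lambda$ when one element of $s$ is changed.

Let $\widetilde N$ be an independent copy of $N_k$. Since $N_k$ is independent of $X_k$, the pairs $(e_k(X_k)+\widetilde N,M_k)$ and $(e_k(X_k)+N_k,M_k)$ have the same distribution. By Gibbs' inequality, condition 1) and \eqref{eq:close},
\begin{align}
H(E_k+\widetilde N|M_k)&\le\E\,\ell(E_k+\widetilde N,M_k)\nonumber\\
&\le\E\,\ell(e_k(X_k)+N_k,M_k)+2n\Lambda\tau\nonumber\\
&\le H(S_k|M_k)+2n\Lambda\tau'.\label{eq:pw}
\end{align}

\noindent\textbf{Step 3.} Bounding the entropy of $S_k$:

Define the deficits
\[
\Gamma_E=H(b_k)-\tfrac1nH(E_k|M_k),\qquad\Gamma_S=H(b_k*\nu_k)-\tfrac1nH(S_k|M_k).
\]
We bound each in terms of the other. Condition 4) is a strong data processing inequality \cite{AG}, and it extends to sequences. Indeed, let $Y=E_k+\widetilde N$, and let $a_i$ be the distribution of $E_k(i)$ given $M_k,Y(1),\dots,Y(i-1)$. The mean of $a_T$ is $b_k$, so
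\[
nH(b_k*\nu_k)-H(Y|M_k)=\sum_i\E D(a_i*\nu_k\|b_k*\nu_k)\le\theta_k\sum_i\E D(a_i\|b_k)\le\theta_kn\Gamma_E.
\]
The last inequality holds because $\E H(a_i)\ge H(E_k(i)|M_k,E_k(1),\dots,E_k(i-1))$. With \eqref{eq:pw}, this yields $\Gamma_S\le\theta_k\Gamma_E+2\Lambda\tau'$.

In the other direction,
\begin{align*}
H(E_k|M_k)&=H(E_k|S_k,M_k)+H(S_k|M_k)-H(S_k|E_k,M_k)\\
&\stackrel{(a)}{\ge}nh_k+H(S_k|M_k)-nH\big(S_k(T)-E_k(T)\big)\\
&\stackrel{(b)}{\ge}nh_k+H(S_k|M_k)-n\big(H(\nu_k)+\Lambda\tau'\big),
\end{align*}
where (a) holds since $S_k$ is a function of $(M_k,W,\Xi_k)$, and (b) follows from \eqref{eq:close} and \eqref{eq:flat}. Equivalently, $\Gamma_E\le\sigma_k+\Gamma_S+\Lambda\tau'$. Since $\theta_k\le\frac12$, the two inequalities give
\begin{equation}\label{eq:S}
\tfrac1nH(S_k|M_k)\ge H(b_k*\nu_k)-2\theta_k\sigma_k-5\Lambda\tau'.
\end{equation}

\noindent\textbf{Step 4.} Bounding the rate:

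The messages are independent given $W$, so
\begin{equation}\label{eq:split}
H(M_j|M_{-j})=H(M_j|W)+I(W;M_j|M_{-j}).
\end{equation}
Given $(M_j,W)$, the reliable indices are known, and $E_j$ determines $X_j$ on them. Therefore
\begin{equation}\label{eq:first}
\tfrac1nH(M_j|W)\ge H(\nu_j)-h_j-\epsilon_j\ln q=H(\alpha_j*\nu_j)-H(\alpha_j)-\epsilon_j\ln q.
\end{equation}
The pairs $(M_k,S_k)$, $k\ne j$, are independent, since they are functions of the independent triples $(W_k,N_k,\Xi_k)$. By data processing,
\[
I(W;M_j|M_{-j})\ge I(S_{-j};M_j|M_{-j})\ge\sum_{k\ne j}H(S_k|M_k)-nH\big(S_{-j}(T)\,\big|\,\widehat Z(T)\big).
\]
Let $S^*_k\sim b_k*\nu_k$ be independent, and let $Z^*=\sum_kS_k^*$. By conditions 2) and 3) and by \eqref{eq:close}, the distribution of $(S_{-j}(T),\widehat Z(T))$ is within total variation $K\tau'$ of that of $(S^*_{-j},Z^*)$. The function $\ln P_{S^*_{-j}|Z^*}$ ranges over an interval of length at most $(K+1)\Lambda$. Gibbs' inequality gives
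\[
H\big(S_{-j}(T)\,\big|\,\widehat Z(T)\big)\le\sum_kH(b_k*\nu_k)-H(P_Z*b_\Sigma)+K(K+1)\Lambda\tau'.
\]
Together with \eqref{eq:S}, this shows that
\begin{equation}\label{eq:second}
\tfrac1nI(W;M_j|M_{-j})\ge H(P_Z*b_\Sigma)-H(b_j*\nu_j)-2\sum_k\theta_k\sigma_k-K(K+6)\Lambda\tau'.
\end{equation}
By \eqref{eq:flat}, replacing $b$ by $\alpha$ in the two entropies costs at most $2\Lambda\sum_kg_k$. Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:split} proves \eqref{eq:ml}.
\end{proof}

The error terms in \eqref{eq:ml} will be absorbed by spending the wasted distortion.

\begin{Lemma}\label{lem:spend}
Suppose that $\gamma\ge0$. Let $\omega=\gamma/(Kd_{\max})$, and assume that $|\alpha_j|+\omega\le\bar m$ for all $j$, where $0<\bar m<\frac12$. Then there exists $\alpha'$ with $d(\alpha')\le\Delta$ and
\[
r_j(\alpha')\le r_j(\alpha)-\omega\Big(\ln\frac{1-\bar m}{\bar m}-K\Lambda\Big),\qquad j\in[1,K].
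\]
\end{Lemma}
\begin{proof}
In each $\alpha_j$, move mass $\omega$ from $0$ to $1$. During the move, the derivative of $H(\alpha_j)$ is at least $\ln\frac{1-\bar m}{\bar m}$. The distribution $\alpha_\Sigma$ moves by at most $K\omega$ in total variation. So the distortion grows by at most $\gamma$, and by \eqref{eq:flat}, $H(P_Z*\alpha_\Sigma)$ grows by at most $K\Lambda\omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Optimality of the NLC Region}\label{sec:proof}
The proof uses three lemmas. The first controls the dependence among the quantization errors. It is essential that the bound is quadratic in the fluctuations of $B_j(T)$.

\begin{Lemma}\label{lem:dec}
If every $m_j<\frac12$, then the total variation distance in condition 3) of Theorem \ref{thm:ml} is at most
\[
C_{q,K}\sum_j\frac{v_j+m_j^2\epsilon_j}{(1-2m_j)^2},
\]
where $C_{q,K}$ depends only on $q$ and $K$.
\end{Lemma}
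\noindent\textit{Proof.} See Appendix \ref{app:dec}.

The second sharpens Pinsker's inequality near a point mass. Estimates of this kind appear in \cite{OW} and \cite[Lemma 5]{CSX}.

\begin{Lemma}\label{lem:div}
For each $c\in(0,1]$ there is a number $m(c)>0$ such that $|a|\le c$ and $0<|b|\le m(c)$ imply
\[
D(a\|b)\ge\frac{\ln(1/|b|)}{64c}\|a-b\|_1^2.
\]
\end{Lemma}
\noindent\textit{Proof.} See Appendix \ref{app:div}.

The third says that a smoothed function which rarely takes intermediate values stays on one side. It will remove the dependence of $E_j$ on $W$.

\begin{Lemma}\label{lem:side}
Let $W(1),\dots,W(n)$ be independent with values in a finite set $\mathcal W$. Let $Y$ be the output, for the input $W$, of a finite memoryless channel whose transition probabilities are all at least $p_1>0$. Let $\phi(w)=P(Y\in\mathcal A|W=w)$ for some set $\mathcal A$. Suppose that $s<t$, and that no change of one element of $w$ takes $\phi$ from $[0,s]$ to $[t,1]$. Then
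\[
P(\phi(W)\le s)\,P(\phi(W)\ge t)\le\frac{|\mathcal W|}{p_1(t-s)^2}\,P(s<\phi(W)<t).
\]
\end{Lemma}
\noindent\textit{Proof.} See Appendix \ref{app:side}.

We now prove \eqref{eq:goal}. Put $p_1=p_0^{K-1}$, $c_0=p_1/2$ and $C_1=4d_{\max}C_{q,K}$. Fix $c$ so small that
\begin{equation}\label{eq:c}
\frac{Kc}{p_0}\le\min\Big\{\frac{d_{\min}}{4d_{\max}},\frac{c_0}{2}\Big\},\qquad\frac{128C_1c}{p_0}\le\frac{d_{\min}}4.
\end{equation}
Below, $C$ denotes constants which depend only on the source and on the choice of the $\nu_j$ and $c$. The threshold $\Delta_0$ is chosen last.

\noindent\textbf{Step 1.} The cost of $F$:

If a random element $Y$ of $\F$ has $P(Y\ne0)\le d_{\min}/(4d_{\max})$, then
\begin{equation}\label{eq:star}
\E\,d(e+Y)\ge\E\,d(Y)+d_{\min}/2\qquad\text{for all }e\ne0.
\end{equation}
Indeed, the left side is at least $3d_{\min}/4$, while $\E\,d(Y)\le d_{\min}/4$.

Condition on $(T,M,W)$. The variables $X_j(T)$ are then independent. By Bayes' rule, the distribution of $V_j(T)-X_j(T)$ lies elementwise between $p_0A_j(T)$ and $A_j(T)/p_0$. This has two consequences.

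First, $P(E_j(T)\ne0|T,M,W)\le c/p_0$. Under the conditioning, $\sum_jE_j(T)$ depends only on the sources for which $T$ is reliable, and $F(T)$ depends only on the others. The two are thus independent, and \eqref{eq:c} and \eqref{eq:star} give
\begin{equation}\label{eq:costF}
\Delta\ge\E\,d\Big(\sum_jE_j(T)\Big)+\frac{d_{\min}}2\beta.
\end{equation}
Second, zero is a mode of $A_j(T)$, so $X_j(T)$ differs from any specified value with conditional probability at least $p_0|A_j(T)|$. Apply this to the events $\widehat Z(T)\ne Z(T)$ and $F(T)\ne0$, after conditioning further on the other sources. We obtain
\begin{equation}\label{eq:meps}
m_j\le\frac{\Delta}{p_0d_{\min}},\qquad\epsilon_j\le\frac{\beta}{p_0c}.
\end{equation}
In particular, all $m_j$ are as small as we wish when $\Delta_0$ is small.

\noindent\textbf{Step 2.} The cost of dependent errors:

We have $|B_j(T)|\le c$. By \eqref{eq:jensen}, \eqref{eq:h}, \eqref{eq:sigma} and Lemma \ref{lem:div}, for small $\Delta_0$,
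\[
\frac{p_0\ln(1/m_j)}{64c}\,v_j\le\sigma_j\le2g_j\ln(1/m_j).
\]
Next, bounding divergence by $\chi^2$-divergence gives $D(a*\nu_j\|b_j*\nu_j)\le\|a-b_j\|_1^2/p_0$. By Lemma \ref{lem:div} with parameter $1$, condition 4) holds with $\theta_j=64/(p_0\ln(1/m_j))$, which is at most $\frac12$ for small $\Delta_0$. The logarithms cancel, and we get
\begin{equation}\label{eq:vg}
v_j\le\frac{128c}{p_0}g_j,\qquad\theta_j\sigma_j\le\frac{128}{p_0}g_j.
\end{equation}
By Lemma \ref{lem:dec} with $m_j\le\frac14$,
\[
\E\,d\Big(\sum_jE_j(T)\Big)\ge d(b)-C_1\sum_j(v_j+m_j^2\epsilon_j).
\]
Replacing $b_j$ by $\alpha_j$ one index at a time and using \eqref{eq:star} gives $d(b)\ge d(\alpha)+\frac{d_{\min}}2\sum_jg_j$. Now combine these bounds with \eqref{eq:c} and \eqref{eq:costF}--\eqref{eq:vg}. If $\Delta_0$ is so small that $C_1\sum_jm_j^2/(p_0c)\le d_{\min}/4$, we find
\begin{equation}\label{eq:gamma}
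\gamma\ge\frac{d_{\min}}4\Big(\beta+\sum_jg_j\Big).
\end{equation}
Hence $\gamma\ge0$, and each of $\beta$, $\epsilon_j$, $g_j$, $v_j$ and $\theta_j\sigma_j$ is at most $C\gamma$. Conditions 2) and 3) hold with $\tau=C\gamma$.

\noindent\textbf{Step 3.} Constructing the maps $e_j$:

Fix $j$, $i$ and $x\in\F^n$. For $e\in\F$, let
\[
\phi_e(w)=P\big(\widehat Z(i)-Z(i)=e\,\big|\,X_j=x,W=w\big).
\]
Say that $w$ \emph{selects} $e$ if $\phi_e(w)\ge1-c_0$. Since $c_0\le\frac14$, each $w$ selects at most one value. By Step 1, conditional independence and \eqref{eq:c},
\[
P\big(\widehat Z(i)-Z(i)\ne E_j(i)\,\big|\,X_j,W\big)\le\frac{c_0}2+P(F(i)\ne0|X_j,W).
\]
Taking $(i,x)=(T,X_j)$ and applying Markov's inequality, we get
\begin{equation}\label{eq:select}
P\big(W\text{ does not select }E_j(T)\big)\le2\beta/c_0.
\end{equation}

Given $X_j=x$, let $u(i,x)$ be the probability that $W$ selects nothing. Define $e_j(x)(i)$ to be a value $e$ which is selected with the largest probability. Under this conditioning the elements of $W$ are independent, and the channel from $W$ to $X_{-j}$ has transition probabilities at least $p_1$. If $w$ selects $e$ and $w'$ differs from it in one element, then $\phi_e(w')\ge p_1(1-c_0)>c_0$. So Lemma \ref{lem:side} applies to $\phi_e$ with $s=c_0$ and $t=1-c_0$.

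Every $w$ with $s<\phi_e(w)<t$ selects nothing, and every $w$ which selects another value has $\phi_e(w)\le s$. If $u(i,x)\le\frac12$, then $e$ is selected with probability at least $1/(2q)$, and the lemma gives
\[
P\big(W\text{ does not select }e_j(x)(i)\,\big|\,X_j=x\big)\le Cu(i,x).
\]
For $u(i,x)>\frac12$ this is trivial. By \eqref{eq:select}, $\E u(T,X_j)\le2\beta/c_0$. It follows that
\[
P\big(E_j(T)\ne e_j(X_j)(T)\big)\le C\beta\le C\gamma,
\]
which is condition 1).

\noindent\textbf{Step 4.} Absorbing the error:

Theorem \ref{thm:ml} now gives $\frac1nH(M_j|M_{-j})\ge r_j(\alpha)-C_2\gamma$ for all $j$, where $C_2$ does not depend on the code or on $\Delta_0$. By \eqref{eq:meps} and $\gamma\le\Delta$, Lemma \ref{lem:spend} applies with $\bar m=C\Delta_0$. Choose $\Delta_0$ so small that
\[
\ln\frac{1-\bar m}{\bar m}\ge K\Lambda+Kd_{\max}C_2.
\]
Then $r_j(\alpha')\le r_j(\alpha)-C_2\gamma$ for all $j$, and $\alpha'$ satisfies \eqref{eq:goal}. This proves Theorem \ref{thm:main}. \hfill$\square$

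\section{Binary Example}\label{sec:bin}
Let $q=K=2$, let $P_Z(1)=p\in(0,\frac12]$, and let $d$ be the Hamming distortion. The NLC region is the union, over $a_1,a_2\in[0,\frac12]$, of the triples satisfying
\begin{equation}\label{eq:bin}
R_j\ge h_b(p*a_1*a_2)-h_b(a_j),\quad j\in\{1,2\},\qquad\Delta\ge a_1*a_2.
\end{equation}
We will use the function
\begin{equation}\label{eq:J}
J(y)\triangleq\ln2-h_b\Big(\frac{1-y}2\Big)=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)},\qquad|y|\le1.
\end{equation}

\subsection{Weakly Correlated Sources}
The optimality of \eqref{eq:bin} extends beyond small distortions.

\begin{Theorem}\label{thm:weak}
For every $\eta\in(0,\frac12)$ there exists $p_\eta<\frac12$ such that, for $p\in[p_\eta,\frac12]$, the conclusion \eqref{eq:goal} holds for every code with distortion $\Delta\le\frac12-\eta$. Hence \eqref{eq:bin} describes $\mathcal{RD}^*$ for all $\Delta<\frac12-\eta$.
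\end{Theorem}

\begin{proof}
Let $\kappa=\sqrt{1-2p}$ and assume that $\kappa<\eta/8$. Take $\nu_1=\nu_2$ to be Bernoulli with parameter $(1-\kappa)/2$, so that we may use $\Lambda=4\kappa$. Take $c=1$. Then all indices are reliable, $\epsilon_j=0$, and $F$ is a function of $(M,W)$. In this proof, $C$ depends only on $\eta$. Let
\[
Y_j=1-2|A_j(T)|,\qquad t_j=1-2|\alpha_j|=\E Y_j+2g_j,\qquad\widetilde Y_j=\E\big[(-1)^{E_j(T)}\big|T,M,W\big].
\]
By Bayes' rule, $\widetilde Y_j=(Y_j\pm\kappa)/(1\pm\kappa Y_j)$. So $\widetilde Y_j\ge-\kappa$ and $|\widetilde Y_j-Y_j|\le2\kappa$. Conditional independence gives
\begin{equation}\label{eq:bias}
1-2\Delta=\E\big[(-1)^{F(T)}\widetilde Y_1\widetilde Y_2\big].
\end{equation}
Thus $2\eta\le\E Y_j+2\kappa$, and so $t_j\ge\E Y_j=1-2m_j\ge\eta$.

\noindent\textbf{Step 1.} Concentration of $Y_j$:

Let $\Phi(z)=J(\sqrt z)-J(\kappa\sqrt z)$. Inequality \eqref{eq:h} says that $\E\Phi(Y_j^2)\le\Phi(t_j^2)$. Comparing coefficients in \eqref{eq:J} shows that $\Phi''\ge\Phi'/3>0$ on $[0,1)$. So $\Phi(z)$ is an increasing convex function of $\exp(z/3)$, and Jensen's inequality gives $\E\exp((Y_j^2-t_j^2)/3)\le1$. Since $\exp(x)\ge1+x+x^2/3$ for $|x|\le\frac13$,
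\[
\zeta_j\triangleq t_j^2-\E Y_j^2\ge\tfrac19\E(Y_j^2-t_j^2)^2\ge\tfrac{\eta^2}9\E(Y_j-t_j)^2.
\]
We have $v_j=\mathrm{Var}(Y_j)$ and $4t_jg_j=\zeta_j+\E(Y_j-t_j)^2$. Let $\zeta=\zeta_1+\zeta_2$, and let $\mathcal B$ be the event $\min(Y_1,Y_2)<\eta/2$. It follows that $v_j$, $g_j$ and $P(\mathcal B)$ are at most $C\zeta$.

\noindent\textbf{Step 2.} The wasted distortion:

Let $\chi_j=\E[(-1)^{V_j(T)}|\Omega]$. Since $X_j(T)$ is uniform given $\Omega$, we have $\E[(-1)^{V_j(T)}Y_j|\Omega]=0$. Therefore $\E\chi_j^2\le\E(Y_j-t_j)^2/t_j^2\le C\zeta$. Also,
\[
\E\big[(-1)^{E_j(T)}\big|\Omega,X_j(T)=x\big]=\E[Y_j|\Omega]+(-1)^x\chi_j.
\]
Given $(\Omega,X_1(T),X_2(T))$, the two errors are independent and have these means. By the Cauchy-Schwarz inequality,
\begin{align*}
\E\widetilde Y_1\widetilde Y_2&=\E\big[\E[Y_1|\Omega]\,\E[Y_2|\Omega]\big]+\kappa^2\E\chi_1\chi_2\\
&\le\sqrt{(t_1^2-\zeta_1)(t_2^2-\zeta_2)}+C\kappa^2\zeta\ \le\ t_1t_2-\big(\tfrac\eta2-C\kappa^2\big)\zeta.
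\end{align*}
The product $\widetilde Y_1\widetilde Y_2$ is always at least $-\kappa$, and it is at least $\eta^2/16$ outside $\mathcal B$. So \eqref{eq:bias} gives
\[
2\gamma=t_1t_2-(1-2\Delta)\ge\big(\tfrac\eta2-C\kappa\big)\zeta+\tfrac{\eta^2}8P(F(T)\ne0,\mathcal B^c).
\]
For small $\kappa$, we conclude that $\gamma\ge0$, and that $\beta$, $v_j$, $g_j$ and $P(\mathcal B)$ are at most $C\gamma$. With Lemma \ref{lem:dec}, conditions 2) and 3) of Theorem \ref{thm:ml} hold for $\tau=C\gamma$.

\noindent\textbf{Step 3.} Conditions 1) and 4):

For given $i$ and $x$, let $\phi(w)=P(\widehat Z(i)\ne Z(i)|X_1=x,W=w)$. Taking $(i,x)=(T,X_1)$, we have
\begin{align*}
(-1)^{E_1(T)}(1-2\phi(W))&\ge\E[\widetilde Y_2|T,W]-2P(F(T)\ne0|T,X_1,W)\\
&\ge\tfrac\eta4-2P(\mathcal B|T,W)-2P(F(T)\ne0|T,X_1,W).
\end{align*}
Put $s=\frac12-\frac\eta{16}$ and $t=\frac12+\frac\eta{16}$. By Markov's inequality, outside an event of probability $C\gamma$, we have $\phi(W)\le s$ when $E_1(T)=0$, and $\phi(W)\ge t$ when $E_1(T)=1$.

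Changing one element of $w$ changes $\phi$ by at most $\kappa<t-s$. So Lemma \ref{lem:side} applies given $X_1=x$, with $p_1=\frac14$. It shows that the less likely of the events $\phi(W)\le s$ and $\phi(W)\ge t$ has probability at most $CP(s<\phi(W)<t|X_1=x)$. Set $e_1(x)(i)=0$ if the first event is more likely, and $e_1(x)(i)=1$ otherwise. Averaging over $(i,x)$, and treating Encoder 2 in the same way, gives condition 1) with $\tau=C\gamma$.

By the $\chi^2$ bound, $D(a*\nu_j\|b_j*\nu_j)\le4\kappa^2\|a-b_j\|_1^2$. Use Lemma \ref{lem:div} when $m_j\le m(1)$, and Pinsker's inequality otherwise. Condition 4) follows with $\theta_j=C\kappa^2/\ln(1/m_j)$, which is at most $\frac12$ for small $\kappa$. By \eqref{eq:sigma}, $\theta_j\sigma_j\le C\kappa^2\gamma$.

\noindent\textbf{Step 4.} Absorbing the error:

Theorem \ref{thm:ml} gives $\frac1nH(M_j|M_{-j})\ge r_j(\alpha)-C\kappa\gamma$. Since $|\alpha_j|\le d(\alpha)$, Lemma \ref{lem:spend} applies with $\omega=\gamma/2$ and $\bar m=\frac12-\eta$. It lowers each $r_j$ by at least $(2\eta-4\kappa)\gamma$, which is at least $C\kappa\gamma$ for small $\kappa$.
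\end{proof}

\subsection{Comparison with Known Bounds}
For $\Delta<\frac12$, let $a_\Delta=(1-\sqrt{1-2\Delta})/2$, so that $a_\Delta*a_\Delta=\Delta$. Let $R(\Delta)=h_b(p*\Delta)-h_b(a_\Delta)$.

\begin{Corollary}\label{cor:sum}
The minimum sum-rate equals $2R(\Delta)$ for each $p$ and all sufficiently small $\Delta$. The same holds for each $\Delta<\frac12$ and all $p$ sufficiently close to $\frac12$.
\end{Corollary}
\begin{proof}
The region $\mathcal{RD}^*$ is convex and symmetric, so the minimum is attained with $R_1=R_2$. Take $a_1,a_2$ as in \eqref{eq:bin}, and let $a=\min(a_1,a_2)$. Then $a\le a_\Delta$ and $R_1\ge h_b(p*a*a)-h_b(a)$. In both regimes we may assume that $h_b'(\Delta)\ge2h_b'(p)$, and then this expression decreases on $[0,a_\Delta]$. So $R_1\ge R(\Delta)$. The choice $a_1=a_2=a_\Delta$ attains this value.
\end{proof}

Suppose that the single-letter expressions of the BT region, the common component region \cite{WKA} or the FLMC region \cite{SP} are evaluated with the present distortion measure. In each case the sum-rate is at least $I(X_1,X_2;U)$, where $U$ collects all auxiliary variables and determines the reconstruction. Moreover, $P_{U|X_1,X_2}(u|x_1,x_2)$ is a function of $(u,x_1)$ times a function of $(u,x_2)$.

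\begin{Proposition}\label{prop:cmp}
Let $p<\frac12$ and $0<\Delta\le p/2$.
\begin{enumerate}
\item If $U$ is as above and achieves distortion at most $\Delta$, then
\[
I(X_1,X_2;U)\ge\ln2+h_b(p)-h_b(\Delta/p)-(\Delta/p)\ln3.
\]
\item The conditions of the WA outer bound are satisfied at distortion $\Delta$ by
\[
R_1=R_2=R(\Delta)-2\Delta\big(\ln2-h_b(p*a_\Delta)\big).
\]
\end{enumerate}
\end{Proposition}
\noindent\textit{Proof.} See Appendix \ref{app:cmp}.

By Corollary \ref{cor:sum}, as $\Delta\to0$ these three inner bounds exceed the optimal sum-rate by at least $\ln2-h_b(p)-o(1)$. The WA bound is strictly below the optimal sum-rate for every sufficiently small $\Delta>0$.

\section{Conclusions}\label{sec:conc}
We have determined the RD region for distributed coding of a sum over a finite field, for every additive source and all distortions below a positive threshold. For two binary sources, we have also determined it at any distortion below $1/2$ under sufficiently weak correlation. In both regimes, nested linear codes with independent quantization errors are optimal, and correlated quantizers of any blocklength bring no gain. The binary region remains open outside these regimes. In particular, we do not know whether time-sharing between \eqref{eq:bin} and the point $(0,0,p)$ gives the whole region.

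\appendices
\section{Proof of Theorem \ref{thm:ach}}\label{app:ach}
We use the random binning method of \cite{YAG}. Fix $\alpha$ and $\epsilon>0$. Let $G$ be a uniformly random matrix over $\F$ with $n$ columns and $\lceil n(H(P_Z*\alpha_\Sigma)+\epsilon)/\ln q\rceil$ rows. Let $G_j$ consist of its first $\lfloor n\max(H(\alpha_j)-\epsilon,0)/\ln q\rfloor$ rows.

Consider independent sequences $E_j$, i.i.d.\ with distributions $\alpha_j$, and put $L_j=G_j(X_j^n+E_j)$. Random linear maps are two-universal. Hence the i.i.d.\ sequence $Z^n+\sum_jE_j$ can be recovered from its image under $G$ with vanishing error probability. Also, by the leftover hash lemma, $(L_1,\dots,L_K)$ is within vanishing total variation of a uniform tuple independent of $G$ and the sources.

Now let the $L_j$ be uniform shared randomness. Encoder $j$ draws $E_j$ from its conditional distribution given $(G,X_j^n,L_j)$, choosing arbitrarily if this is undefined. The joint distribution changes by a vanishing amount. The encoder sends the remaining elements of $G(X_j^n+E_j)$, at rate at most $r_j(\alpha)+2\epsilon+o(1)$. The decoder adds the $K$ images and decodes $\widehat Z^n=Z^n+\sum_jE_j$. The expected distortion tends to $d(\alpha)$. Fixing a best realization of all the randomness gives a deterministic code.

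\section{Proof of Lemma \ref{lem:dec}}\label{app:dec}
All variables are evaluated at $T$, which we omit. Let $\lambda_j=\E[\|B_j-b_j\|_1|\Omega]$. Let $u_j$ be the probability, given $\Omega$, that $T$ is not reliable for Encoder $j$. Then $\E\lambda_j^2\le v_j$ and $\E u_j^2\le\epsilon_j$.

Put $f(y)=P(V_j=y|\Omega)-1/q$. Since $X_j$ is uniform given $\Omega$,
\[
\frac1q=\sum_e\E\big[A_j(e)\mathbf 1\{V_j=x+e\}\big|\Omega\big]\qquad\text{for all }x.
\]
Here $A_j(e)$ denotes the mass of $A_j$ at $e$. Replacing $A_j$ by $b_j$ changes the right side by at most $\lambda_j+2u_j$. So $|\sum_eb_j(e)f(x+e)|\le\lambda_j+2u_j$. Choosing $x$ to maximize $|f|$ gives
\[
\|f\|_\infty\le\frac{\lambda_j+2u_j}{1-2m_j}.
\]
Write $P(E_j=e|\Omega,X_j=x)=b_j(e)+\rho_j(e,x)$. For $e\ne0$, the left side equals $q\,\E[B_j(e)\mathbf 1\{V_j=x+e\}|\Omega]$, and hence $|\rho_j(e,x)|\le q\lambda_j+qm_j\|f\|_\infty$. Since $\sum_e\rho_j(e,x)=0$, we obtain for all $e$ and $x$
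\begin{equation}\label{eq:rho}
|\rho_j(e,x)|\le2q^2\,\frac{\lambda_j+m_ju_j}{1-2m_j}.
\end{equation}

Given $(\Omega,W(T),N(T))$, the errors are independent, with joint distribution $\prod_j(b_j(e_j)+\rho_j(e_j,X_j))$. Expand the product, and average over $(\Omega,W(T))$ with $N(T)$ fixed. In this average each $X_j$ is uniform and independent of $\Omega$, so each $E_j$ has distribution $b_j$. The terms with exactly one factor $\rho_j$ therefore vanish. Since $|\rho_j|\le1$, each term with two or more such factors is at most $\sum_j\E\|\rho_j\|_\infty^2$ in absolute value. The lemma follows from \eqref{eq:rho}.

\section{Proof of Lemma \ref{lem:div}}\label{app:div}
Let $m=|b|$, and note that $\|a-b\|_1\le2\sum_{e\ne0}|a(e)-b(e)|$. Suppose first that $|a|\le\sqrt m$. The Hellinger lower bound on divergence and the Cauchy-Schwarz inequality give
\[
D(a\|b)\ge\sum_{e\ne0}\big(\sqrt{a(e)}-\sqrt{b(e)}\big)^2\ge\frac{\big(\sum_{e\ne0}|a(e)-b(e)|\big)^2}{2(|a|+m)}\ge\frac{\|a-b\|_1^2}{16\sqrt m}.
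\]
This suffices when $\sqrt m\ln(1/m)\le4c$. Suppose next that $|a|>\sqrt m$ and $\ln(1/m)\ge4$. Merging the nonzero symbols gives
\[
D(a\|b)\ge|a|\ln\frac{|a|}m-|a|\ge\frac{|a|}4\ln\frac1m.
\]
In this case $\|a-b\|_1^2\le16|a|^2\le16c|a|$, which completes the proof.

\section{Proof of Lemma \ref{lem:side}}\label{app:side}
Let $w^{l,a}$ be $w$ with its $l$th element replaced by $a\in\mathcal W$. Then
\[
\phi(w^{l,a})-\phi(w)=\E\big[\mathbf 1\{Y\in\mathcal A\}(L_l-1)\big|W=w\big],\qquad L_l=\frac{P(Y(l)|a)}{P(Y(l)|w(l))}.
\]
Given $W=w$, the variables $L_l-1$ are independent, with mean zero and variance at most $1/p_1$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_l\big(\phi(w^{l,a})-\phi(w)\big)^2\le1/p_1\qquad\text{for all }w\text{ and }a.
\end{equation}
Let $\bar\phi=\min(t,\max(s,\phi))$, and let $W^l$ be $W$ with its $l$th element resampled independently. The Efron-Stein inequality \cite[Theorem 3.1]{BLM} states that
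\[
\mathrm{Var}\,\bar\phi(W)\le\frac12\sum_l\E\big(\bar\phi(W)-\bar\phi(W^l)\big)^2.
\]
By assumption, the difference is zero unless $\phi(W)$ or $\phi(W^l)$ lies in $(s,t)$. The pair $(W,W^l)$ is exchangeable, so \eqref{eq:bessel} gives
\[
\mathrm{Var}\,\bar\phi(W)\le\sum_{a,l}\E\Big[\big(\phi(W^{l,a})-\phi(W)\big)^2\mathbf 1\{s<\phi(W)<t\}\Big]\le\frac{|\mathcal W|}{p_1}P(s<\phi(W)<t).
\]
On the other hand, $\mathrm{Var}\,\bar\phi(W)\ge(t-s)^2P(\phi(W)\le s)P(\phi(W)\ge t)$.

\section{Proof of Proposition \ref{prop:cmp}}\label{app:cmp}
1) Let $\mu$ be the distribution of $(X_1,X_2)$ given $U=u$, and let $\epsilon_u$ be the conditional error probability. By the factorization, $(1-p)^2\mu_{01}\mu_{10}=p^2\mu_{00}\mu_{11}$. So the probabilities of the two source pairs which agree with the reconstruction have product at most $\epsilon_u^2/(4p^2)$. Guessing the more likely of these pairs fails with probability at most $\epsilon_u+\epsilon_u/(2p)\le\epsilon_u/p$. Averaging over $u$ and applying Fano's inequality proves the claim.

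2) Fix $S$ with $X_1-S-X_2$. Let $\widehat X_j$ be $X_j$ plus independent Bernoulli noise with parameter $a_\Delta$. Take $Q$ constant, $L$ a uniform bit, and $U_j=\widehat X_j+L$. Then $\widehat Z=U_1+U_2$ has distortion $\Delta$. Each $U_j$ is independent of $(S,\widehat Z)$, so
\[
I(S;U_j|U_{-j})=I(S;U_1,U_2)=I(S;\widehat Z).
\]
The sum-rate condition in Theorem \ref{thm:WA} thus follows from the individual conditions, whose right sides are
\[
I(S;\widehat Z)+I(X_j;\widehat X_j|S)=R(\Delta)-\big(H(\widehat Z|S)-H(\widehat X_j|S)\big).
\]
Given $S$, the bits $\widehat X_1$ and $\widehat X_2$ are independent, and $|\E[(-1)^{\widehat X_k}|S]|\le1-2a_\Delta=\sqrt{1-2\Delta}$. By \eqref{eq:J}, $J(xy)\le x^2J(y)$ for $|x|\le1$. Hence $I(S;\widehat Z)\le(1-2\Delta)I(S;\widehat X_j)$, and
\[
H(\widehat Z|S)-H(\widehat X_j|S)\ge2\Delta\,I(S;\widehat X_j)\ge2\Delta\,I(X_{-j};\widehat X_j)=2\Delta\big(\ln2-h_b(p*a_\Delta)\big).
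\]
This bound does not depend on $S$, which proves the claim.

\end{document}
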